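\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Finite quantum principal bundles]{Finite quantum principal bundles over quantum spheres, real projective spaces and simple groups}
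\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All principal comodule algebras of finite-dimensional semisimple Hopf algebras are classified over three families of bases: quantum spheres and quantum real projective spaces of dimension at least two, and $q$-deformations of simply connected simple groups. Over a sphere or a group every such bundle is cleft, and its total space has zero divisors unless the fibre is a point. In this sense these quantum spaces are simply connected. Over a real projective space the only other bundles without zero divisors are the quantum sphere and its twists by involutions. All $U(1)$-bundles over the spheres and projective spaces are also determined. The main tool is a maximum principle for valuations of a quantum torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Principal comodule algebras, or faithfully flat Hopf--Galois extensions, play the role of principal bundles in noncommutative geometry \cite{Sch}. Those with a finite-dimensional semisimple Hopf algebra correspond to finite regular coverings. A basic example is the covering of the quantum real projective space $\rp^m_q$ by the quantum sphere $S^m_q$. Brzezi\'nski and Zieli\'nski \cite{BZ} built further bundles from it by prolongation and studied their triviality. Behind such constructions lies the question of which bundles exist over a given quantum space. For a classical space and a finite structure group the answer is given by the fundamental group. A quantum space has no paths to lift, and the total space is an unknown noncommutative algebra in which the base is not central.

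We answer the question for all semisimple Hopf algebras $H$ and three families of bases. Let $B$ be $\cO(S^m_q)$ with $m\geq2$, or $\cO_q(G)$ with $G$ simple and simply connected. We prove that every principal $H$-comodule algebra over $B$ is cleft. More precisely, it is a crossed product of $B$ with an $H$-Galois object graded by a finite group of explicitly known automorphisms of $B$. In particular it is not a domain unless $H=\C$ (Theorem~\ref{thm.simply}). Over $\cO(\rp^m_q)$ every associated vector bundle is a sum of trivial and tautological line bundles twisted by such automorphisms. The only total spaces that are domains are the base, the sphere, and twists of the sphere by involutions (Theorem~\ref{thm.proj}). No $*$-structure, grading or equivariance is assumed on the total space. The results concern coordinate algebras, not their $C^*$-completions.

Noncommutative coverings have been studied by Canlubo \cite{Can} and, for quantum tori, by Schwieger and Wagner \cite{SW}. The closest earlier theorem known to us is due to Tikaradze \cite{Tik}: a Weyl algebra is not the ring of invariants of a domain under a non-trivial finite group. Etingof and Walton \cite{EW} showed that semisimple Hopf actions on many quantisations factor through groups, which in the present language concerns bundles already known to be trivial. Both papers use reduction to positive characteristic. We stay in characteristic zero and use valuations of quantum tori, in the spirit of Brookes and Groves \cite{BG}, together with Kielak's theorem on Newton polytopes of Dieudonn\'e determinants \cite{Kie}.

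Section~\ref{sec.pri} collects facts about principal comodule algebras. In Section~\ref{sec.bases} we describe the bases and their common feature, a big cell on which an inner automorphism defines a positive grading. The main results are in Sections~\ref{sec.cell} and~\ref{sec.class}. In the first of these we prove that this grading lifts to every finite bundle. The bundle defines a finite Markov chain of valuations, and the lifting follows from the maximum principle for this chain. In the second we compare the gradings of two opposite cells and obtain the classification. We finish by showing that every $U(1)$-bundle over $\rp^m_q$ is a twist either of the product bundle or of the prolongation constructed in \cite{BZ}.

\subsection*{Notation}
We work over $\C$ and fix $0<q<1$. Throughout, $H$ is a semisimple, hence also cosemisimple, Hopf algebra of finite dimension $d$. The letter $A$ denotes a principal right $H$-comodule algebra with coinvariants $B$. A bimodule is called \emph{finite} if it is finitely generated and projective on each side. We write $\Det$ for the Dieudonn\'e determinant, and
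\[
E_\rho(t)=\prod_{j\geq0}(1-\rho^jt)^{-1},\qquad 0<\rho<1.
\]

\section{Principal comodule algebras}\label{sec.pri}

The following facts can be found in \cite{Sch} and \cite[Chapter~8]{Mon}. The $B$-bimodule $A$ is finite and contains $B$ as a direct summand. The canonical map $A\ot_BA\to A\ot H$ gives an isomorphism of $B$-bimodules
\begin{equation}\label{square}
A\ot_BA\simeq A^{\oplus d}.
\end{equation}
The smash product $A\#H^*$ is Morita equivalent to $B$. If an ideal $J$ of $A$ is a subcomodule, then $J=(J\cap B)A=A(J\cap B)$, and $A/J$ is principal over $B/(J\cap B)$. Finally, passing to the associated bimodules $V\mapsto A\square_HV$ identifies principal comodule algebras over $B$ with linear monoidal functors from finite-dimensional $H$-comodules to $B$-bimodules; see \cite{Scha}.

An \emph{$H$-Galois object} is a principal comodule algebra $W$ over $\C$. It has dimension $d$ and is cleft. Let $\Gamma$ be a finite group of automorphisms of an algebra $B$. We call $W$ \emph{$\Gamma$-graded} if it has an algebra grading $W=\bigoplus_{\sigma\in\Gamma}W_\sigma$ by non-zero subcomodules. In this case $B\rtimes W$ denotes the comodule $B\ot W$ with the product
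\[
(b\ot w)(b'\ot w')=b\,\sigma(b')\ot ww',\qquad w\in W_\sigma .
\]
A cleaving map for $W$ is also one for $B\rtimes W$, so this is a cleft principal comodule algebra over $B$. If $W=H$ is graded through a surjective Hopf algebra map $H\to\C\Gamma$, then $B\rtimes W$ is a prolongation of $B\rtimes\Gamma$.

\begin{lemma}\label{lem.rad}
Let $B$ be noetherian and let $\mathfrak p$ be a semiprime ideal of $B$. If $\mathfrak p^kA\subseteq A\mathfrak p$ for some $k$, then $\mathfrak pA=A\mathfrak p$.
\end{lemma}
\begin{proof}
Let $J$ be the largest ideal of $A$ that is a subcomodule and is nilpotent modulo $A\mathfrak p^kA$. Then $A/J$ is a noetherian $H^*$-module algebra with no non-zero nilpotent stable ideals. By a theorem of Skryabin and Van Oystaeyen \cite{SVO}, the smash product of such an algebra with the semisimple Hopf algebra $H^*$ is semiprime. So $J\cap B$ is a semiprime ideal. It contains $\mathfrak p^k$ and is nilpotent modulo $A\mathfrak p\cap B=\mathfrak p$, hence equals $\mathfrak p$.
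\end{proof}

\section{Quantum spheres, real projective spaces and simple groups}\label{sec.bases}

\begin{definition}\label{def.cell}
Let $B$ be a noetherian domain with skew field of fractions $D$. An element $a\in B$ \emph{defines a big cell} if the following conditions hold.
\begin{itemize}
\item[(C1)] The powers of $a$ form an Ore set, and $Ba^kB=B$ for all $k$.
\item[(C2)] The algebra $C=B[a^{-1}]$ has a grading $\bigoplus_{k\geq0}C_k$ with $aca^{-1}=\kappa^kc$ for $c\in C_k$, where $1\neq\kappa\in q^\Z$. It is generated by $C_0$ and $C_1$. Moreover, $C_0=\cO(T)$ for an algebraic torus $T$, the element $a$ is a character of $T$, and the projection $B\to C_0$ is onto.
\item[(C3)] $C_1$ has a finite basis $\{r_j\}$ as a right $C_0$-module such that $fr_j=r_jf(t_j\,\cdot)$ for $f\in C_0$, where the $t_j\in T$ generate a Zariski dense subgroup.
\item[(C4)] There is a quantum torus $\TT$ with $C\subseteq\TT\subseteq D$, whose generators commute up to integer powers of $q$, and in which $a$ is a monomial.
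\end{itemize}
\end{definition}

Let $I$ be the kernel of $B\to C_0$. By (C1) and (C2) it is the intersection of the kernels of all algebra maps $B\to\C$, so it does not depend on $a$. Since $a$ is invertible modulo $I$, we have $B/I^k=C/C_{\geq k}$. The $I$-adic completion of $B$ is therefore $\prod_kC_k$.

The conditions of Definition~\ref{def.cell} are preserved by anti-automorphisms. If $a'$ also defines a big cell and $a'a\equiv1$ modulo $I$, we call $a'$ \emph{opposite} to $a$. There is then a unique $\Theta\in\prod_kC_k$ with constant term $1$ such that
\begin{equation}\label{theta}
a'=\Theta a^{-1}\Theta^{-1}.
\end{equation}
Indeed, the equation $(a'a)(a^{-1}\Theta a)=\Theta$ expresses $(1-\kappa^{-k})\Theta_k$ through components of lower degree.

\subsection{Spheres and projective spaces}
Let $m\geq2$ and $n=\lfloor m/2\rfloor$. As in \cite{BZ}, $\cS=\cO(S_q^m)$ is the $*$-algebra with generators $z_0,\dots,z_n$ and relations
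\begin{gather*}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_iz_j^*=qz_j^*z_i\quad(i\neq j),\\
z_iz_i^*=z_i^*z_i+(q^{-2}-1)Y_{i+1},\qquad Y_0=1,
\end{gather*}
where $Y_i=\sum_{k\geq i}z_kz_k^*$, and with $z_n^*=z_n$ if $m$ is even. Write $\cS^+$ and $\cS^-$ for the spans of the monomials of even and of odd length. Then $\cO(\rp^m_q)=\cS^+$, and $\cS^-$ is the tautological line bundle.

Let $x_1,\dots,x_{m-1}$ be the list $z_1,\dots,z_n,z_n^*,\dots,z_1^*$, with $z_n$ taken once if $m$ is even. These elements generate a quantum Euclidean space $R$. It is an iterated Ore extension with quadratic relations, hence a Koszul Artin--Schelter regular noetherian domain. The element $Y=Y_1$ is central in $R$, and $\cS$ is the generalised Weyl algebra over $R$ given by
\[
z_0x_j=qx_jz_0,\quad x_jz_0^*=qz_0^*x_j,\quad z_0z_0^*=1-Y,\quad z_0^*z_0=1-q^{-2}Y.
\]
Thus $\cS[z_0^{-1}]$ is a skew Laurent extension of $R$.

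Put $p=1$ for $B=\cS$ and $p=2$ for $B=\cS^+$. Then $a=z_0^p$ defines a big cell, with $C_0=\C[a^{\pm1}]$, $r_j=x_jz_0^{-1}$ and $t_j=\kappa=q^p$. For (C1), note that with $l=pk$ the ideal $Ba^kB$ contains the coprime polynomials
\[
z_0^lz_0^{*l}=\prod_{j=0}^{l-1}(1-q^{2j}Y),\qquad z_0^{*l}z_0^l=\prod_{j=1}^{l}(1-q^{-2j}Y).
\]
For (C4), take the quantum torus generated by $z_0,\dots,z_n,z_n^*,Y_1,\dots,Y_{n-1}$, or its even part. The element $a'=a^*$ is opposite to $a$, and the equality $z_0^*=z_0^{-1}(1-Y)$ gives
\begin{equation}\label{theta.sph}
\Theta=E_{q^2}(Y).
\end{equation}

The group of \emph{standard automorphisms} of $\cS$ is generated by the rescalings $z_i\mapsto\lambda_iz_i$, $z_i^*\mapsto\lambda_i^{-1}z_i^*$ and, for odd $m$, the interchange of $z_n$ and $z_n^*$. Here $\lambda_i\in\C^\times$, and $\lambda_n=\pm1$ for even $m$. For a standard $\sigma$, let $t_\sigma$ be a symbol with $t_\sigma b=\sigma(b)t_\sigma$. The \emph{standard bimodules} are $\cS t_\sigma$ over $\cS$, and $\cS^\pm t_\sigma$ over $\cS^+$.

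\subsection{Simple groups}
Let $B=\cO_q(G)$, where $G$ is a simply connected simple complex group with maximal torus $T$, simple roots $\alpha_i$ and fundamental weights $\varpi_i$. Short roots have squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Since $\cO_q(SL_2)=\cO(S^3_q)$, we assume that the rank is at least two.

For a dominant weight $\lambda$ let $a_\lambda$ be the diagonal matrix coefficient of the highest weight vector, so that $a_\lambda a_\mu=a_{\lambda+\mu}$. Put $a_i=a_{\varpi_i}$. Let $b_i$, $c_i$ be the two off-diagonal matrix coefficients between the weights $\varpi_i$ and $\varpi_i-\alpha_i$ of the $i$-th fundamental module. Take $a=a_{\lambda_0}$, where $(\lambda_0,\alpha_i)=6$ for all $i$.

The quantum Gauss decomposition (\cite[\S4]{DL}, \cite[Chapter~9]{Jos}) says that the powers of $a$ form an Ore set and that $C=C_0\ot U\ot U'$ as a vector space. Here $C_0=\cO(T)$ has the basis $a_\lambda$, indexed by all weights. The algebras $U$ and $U'$ are generated by $e_i=a_i^{-1}b_i$ and $f_i=a_i^{-1}c_i$ respectively, each is defined by the quantum Serre relations, and
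\[
e_if_j=f_je_i,\qquad a_\lambda e_i=q^{(\lambda,\alpha_i)}e_ia_\lambda,\qquad a_\lambda f_i=q^{(\lambda,\alpha_i)}f_ia_\lambda .
\]
This gives (C2) and (C3). Both $e_i$ and $f_i$ correspond to the point $t_i$ with $\lambda(t_i)=q^{(\lambda,\alpha_i)}$. Condition (C1) holds because every maximal ideal of $B$ is the kernel of evaluation at a point of $T$ \cite[Corollary~8.10]{Yak}. Condition (C4) holds because $U$ and $U'$ lie in quantum tori generated by weight vectors \cite[\S2]{GY}.

The image $a'=S(a)$ of $a$ under the antipode is opposite to $a$. Setting $e_j=f_j=0$ for all $j\neq i$ amounts to restricting to the $i$-th Levi subgroup of semisimple rank one. There $S(a_j)=a_j^{-1}$ for $j\ne i$, and the $2\times2$ quantum determinant relation gives $S(a_i)=a_i^{-1}(1-y_i)$, where $y_i$ is a non-zero multiple of $a_{\alpha_i}e_if_i$. Consequently
\begin{equation}\label{theta.gp}
\Theta\big|_{e_j=f_j=0\ (j\neq i)}=E_{q_i^2}(y_i).
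\end{equation}

The group of \emph{standard automorphisms} of $B$ is generated by the left and right translations by $T$ and by a finite group $\Omega$. The group $\Omega$ is generated by the diagram automorphisms, which permute the indices $i$, and the transposition, which fixes the $a_i$ and interchanges $e_i$ and $f_i$. Translations fix the $y_i$ and rescale the $a_i$ and $e_i$ arbitrarily. Hence an automorphism of $C$ is standard if, for some $g\in\Omega$, it agrees with $g$ on the $y_i$ and agrees with $g$ up to scalars on the $a_i$, $e_i$, $f_i$. The \emph{standard bimodules} are the $Bt_\sigma$ with $\sigma$ standard.

\begin{lemma}\label{lem.basic}
Let $B$ be any of the algebras above.
\begin{enumerate}
\item All central elements and all units of $B$ are scalars.
\item If $M$, $M'$ are finite $B$-bimodules and $M\ot_BC\simeq M'\ot_BC$ as $(B,C)$-bimodules, then $M\simeq M'$.
\end{enumerate}
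\end{lemma}
\begin{proof}
(1) A central element lies in $C_0$ and is invariant under the $t_j$, so it is constant. A unit of $B$ is a unit of the graded domain $C$. It is therefore a multiple of a character of $T$ and commutes with $a$. By symmetry it commutes with $a'$, hence with $\Theta$. By \eqref{theta.sph} or \eqref{theta.gp} the character is trivial.

(2) Let $f$ be an isomorphism. The bimodule $Q=(f(M)+M')/M'$ is finitely generated on the left, and each of its elements is killed on the right by a power of $a$. So $Qa^k=0$ for some $k$, and $Q=QBa^kB=0$. Thus $f(M)\subseteq M'$. The same argument applies to $f^{-1}$.
\end{proof}

\section{Principal comodule algebras over a big cell}\label{sec.cell}

In this section $B$ is any noetherian domain with a big cell. The aim is to lift the grading of $C$ to $A\ot_BC$. We write $F$ for the field of fractions of $C_0$.

\subsection{Restriction to the torus}
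A $C_0$-bimodule that is finitely generated on each side is a coherent sheaf on $T\times T$ whose support is finite over both factors.

\begin{lemma}\label{lem.support}
Let $Q\neq0$ be such a bimodule with $C_1\ot_{C_0}Q\simeq Q\ot_{C_0}C_1$, and let $\Sigma$ be a component of maximal dimension of its support. Then $\dim\Sigma=\dim T$. Moreover, there are a permutation $\gamma$ and an integer $l>0$ such that $\Sigma$ is a coset of the closure of the group generated by the points $(t_j,t_{\gamma(j)})^l$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the group generated by all $(t_j,1)$ and $(1,t_j)$, and let $\Pi_0$ be the stabiliser of $\Sigma$ in $\Pi$. The multiplicities of $Q$ along the $\Pi$-translates of $\Sigma$ form a non-zero element $z\in\Z[\Pi/\Pi_0]$ with non-negative coefficients. The hypothesis gives
\[
\Big(\sum_j(t_j,1)-\sum_j(1,t_j^{-1})\Big)z=0.
\]
The group ring of $\Pi/\Pi_0$ modulo torsion is a domain in which $z$ remains non-zero. So the two sums agree there, and $(t_j,t_{\gamma(j)})^l\in\Pi_0$ for suitable $\gamma$ and $l$. The closed subgroup generated by these points stabilises $\Sigma$ and maps onto $T$ by (C3). Since $\Sigma$ is irreducible of dimension at most $\dim T$, it is a single coset.
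\end{proof}

\begin{proposition}\label{prop.torus}
We have $IA=AI$. The $C_0$-module $\bar A=A/AI$ has rank $d$, and some power $a^l$, $l>0$, is central in $\bar A$.
\end{proposition}
\begin{proof}
The elements of $A/AI$ killed on the left by a power of $a$ form a sub-bimodule. It is finitely generated on the right, so it is killed by some $Ba^kB=B$. Therefore $a$ acts invertibly on the finite-dimensional space $(A/AI)\ot_{C_0}F$, which becomes a left $C$-module. The action of $C_k$ multiplies generalised eigenvalues of $a$ by $\kappa^k$, so it vanishes for large $k$. Thus $I^kA\subseteq AI$, and Lemma~\ref{lem.rad} gives $IA=AI$.

Now \eqref{square} yields $\bar A\ot_{C_0}\bar A\simeq\bar A^{\oplus d}$, so the rank is $d$. Also
\[
C_1\ot_{C_0}\bar A\simeq IA/I^2A=AI/AI^2\simeq\bar A\ot_{C_0}C_1 .
\]
As $\bar A$ is projective, all components of its support have dimension $\dim T$. Since $a(t_j)=\kappa$ for all $j$, Lemma~\ref{lem.support} shows that the function $a(x)/a(y)$ is constant on each of them. So the bimodule automorphism $w(\xi)=a\xi a^{-1}$ of $\bar A$ is algebraic over $\C$.

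By \eqref{square}, $w\ot w$ has the same minimal polynomial as $w$. A tensor product of non-zero endomorphisms of $\bar A$ is non-zero, as one sees over $F$. Hence the eigenvalues of $w$ are closed under multiplication, and some $w^l$ is unipotent. Put $\nu=\log w^l$ and let $k$ be maximal with $\nu^k\neq0$. Then
\[
(\nu\ot1+1\ot\nu)^{2k}=\tbinom{2k}{k}\nu^k\ot\nu^k\neq0,
\]
so $2k\leq k$. Therefore $\nu=0$.
\end{proof}

\subsection{Valuations}
Let $K$ be the centre of $D$. It is the field of fractions of the centre of $\TT$. The algebra $\TT_K=K\TT$ is a twisted group algebra over $K$ of a lattice $\Lambda$, with basis $X^\mu$. By a \emph{monomial} we now mean an element $cX^\mu$ with $c\in K^\times$. For a monomial $x\notin K$ there is a monomial $y$ with $yxy^{-1}=q^kx$ and $k\neq0$.

Call $\phi\in\Hom(\Lambda,\mathbb R)$ \emph{generic} if it is injective. For $x\in\TT_K$ let $\deg_\phi x$ be the maximum of $\phi$ on the support of $x$; for monomials we write simply $\phi(x)$. Then $|x|=\exp(\deg_\phi x)$ extends to a non-archimedean absolute value on $D$. For generic $\phi$ the completion $D_\phi$ is a skew field with residue field $K$. We use Kielak's single polytope theorem \cite[\S3]{Kie} in the following form:
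\begin{quote}
\emph{If a square matrix $Z$ over $\TT_K$ is invertible over $D$, then $\phi\mapsto\deg_\phi\Det Z$ is the support function of a polytope. In particular it is convex.}
\end{quote}

Let $M$ be a finite $B$-bimodule. Non-zero elements of $B$ act injectively, hence bijectively, on the left of $M\ot_BD$, and likewise on the right of $D\ot_BM$. So both are equal to $D\ot_BM\ot_BD$, a $D$-bimodule of finite dimension on each side.

\begin{lemma}\label{lem.slopes}
Let $\phi$ be generic and let $N$ be a simple subquotient of the $(D,D_\phi)$-bimodule $M\ot_BD_\phi$. There is a generic $\psi$ such that:
\begin{enumerate}
\item for every monomial $x$, the operator norms on $N$ satisfy $\|x^k\|=O(e^{k\psi(x)})$, $k\in\Z$;
\item $\deg_\phi\Det(x|N)=\dim N\cdot\deg_\psi x$ for all $x\in D^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $N$ the maximum norm in a basis over $D_\phi$. Say that an invertible operator $x$ has \emph{slope} $s$ if $\|x^k\|=O(e^{ks})$ for $k\in\Z$. Gaussian elimination gives $|\Det x|\leq\|x\|^{\dim N}$. Hence an operator of slope $s$ has $\deg_\phi\Det x=s\dim N$.

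First let $c\in K^\times$. Make $M\ot_BD$ a right $D[t]$-module, with $t$ acting as left multiplication by $c$. Some non-zero element of $D[t]$ kills a left basis, and hence the whole module. The annihilator is a two-sided ideal of $D[t]$, so it is generated by a polynomial over $K$. The absolute value is trivial on $K$. It follows that $c$ has slope $0$.

Next let $x$ be any monomial, and make $N$ a right $D_\phi[t]$-module with $t$ acting as $x$. A simple subquotient has the form $D_\phi[t]/fD_\phi[t]$ with $f$ irreducible and $f(0)\neq0$. The Newton polygon of $f$ has only one edge. Otherwise a term $t^ic$ with $0<i<\deg f$ would be strictly dominant for some Gauss norm, and successive approximation would give a factorisation $f=(t^i+u)(c+v)$ with $\deg u<i$, as in Hensel's lemma. So $x$ multiplies a suitable Gauss norm on this subquotient by a constant $e^s$.

Apply this to a simple submodule. The vectors $v\in N$ with $\|x^kv\|=O(e^{ks})$, $k\in\Z$, then form a non-zero subspace. It is stable under monomials, since they commute with $x$ up to scalars. Being finite-dimensional, it is stable under $D$, and so equals $N$. Thus every monomial has a slope. Slopes add under products of monomials and vanish on $K^\times$. They define $\psi\in\Hom(\Lambda,\mathbb R)$ satisfying (1).

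Suppose that a monomial $x\notin K$ has slope $0$. Let $K$ act on the right, and consider the ideal of all $h\in K[t]$ such that $h(x)^k\to0$. It is non-zero: take the product of the characteristic polynomials of the reductions of $x$ on the composition factors of the $D_\phi[t]$-module $N$. It is stable under $t\mapsto q^kt$ for some $k\neq0$, since $x$ is conjugate to $q^kx$. Hence it contains a power of $t$, contradicting the slope of $x$. So $\psi$ is generic.

Finally, write a non-zero $x\in\TT_K$ as $x_0(1+\epsilon)$, where $x_0$ is its $\psi$-leading monomial. The monomials in $\epsilon$ have negative slopes and commute up to scalars, so $\epsilon^k\to0$ on $N$. Thus $1+\epsilon$ has slope $0$. This proves (2) on $\TT_K$, and hence on $D$.
\end{proof}

\subsection{The grading}

\begin{theorem}\label{thm.grading}
Let $a^l$ be central in $\bar A$. Then $A_C=A\ot_BC$ is a graded $C$-bimodule with components
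\[
A_k=\{\xi\in A_C\mid a^l\xi a^{-l}=\kappa^{lk}\xi\},\qquad k\geq0.
\]
Furthermore $A_0\simeq\bar A$, and multiplication gives isomorphisms
\begin{equation}\label{twosides}
C_k\ot_{C_0}A_0\simeq A_k\simeq A_0\ot_{C_0}C_k.
\end{equation}
\end{theorem}
\begin{proof}
Replacing $a$ by $a^l$, we assume that $l=1$. Let $\delta$ be the Dieudonn\'e determinant of left multiplication by $a$ on $A\ot_BD$.

\emph{Step 1: $\deg_\phi\delta\geq d\,\phi(a)$ for all generic $\phi$.} Choose a right module $A'$ with $A\oplus A'\simeq B^r$. Let $Z\in M_r(B)$ represent left multiplication by $a$ on $A$ and the identity on $A'$, so that $\Det Z=\delta$. Write $Z=Z_0+Z_+$ with entries in $C_0$ and $C_{\geq1}$ respectively. By Proposition~\ref{prop.torus}, $\det Z_0=a^d$.

Conjugation by $a$ extends the grading of $C$ to a rational grading of $\TT_K$, given by a linear form on $\Lambda$. For $\phi$ close to minus this form, all entries of $Z_0^{-1}Z_+$ have negative $\phi$-degree. Hence $\deg_\phi\delta=d\,\phi(a)$ on an open set. A convex function that agrees with a linear one on an open set dominates it everywhere, so Kielak's theorem gives the claim.

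\emph{Step 2: the maximum principle.} Fix a generic $\phi$. Let $N_1=D_\phi,N_2,\dots$ be the finitely many distinct composition factors of the $(D,D_\phi)$-bimodule $A\ot_BD_\phi$. Let $\psi_i$ be given by Lemma~\ref{lem.slopes}, and put $s_i=\psi_i(a)$. By \eqref{square}, all composition factors of $A\ot_BN_i$ are again in this list. Set
\[
\pi_{ij}=\frac{[A\ot_BN_i:N_j]\,\dim N_j}{d\,\dim N_i}.
\]
This matrix is stochastic, and it is idempotent by \eqref{square}. Its first row $\pi_j=\pi_{1j}$ is therefore a strictly positive stationary distribution.

Compute $\deg_\phi\Det(a|A\ot_BN_i)$ in two ways. We may use a composition series. Alternatively, the homomorphism sending a matrix in $GL_d(D)$ to the $\phi$-degree of its determinant on $N_i^{\oplus d}$ factors through $\Det$. By Lemma~\ref{lem.slopes}(2), and Step~1 applied to $\psi_i$,
\[
\sum_j\pi_{ij}s_j=\frac1d\deg_{\psi_i}\delta\geq s_i .
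\]
Averaging with the weights $\pi_i$ shows that all these inequalities are equalities. Consequently
\[
\sum_{i,j}\pi_i\pi_{ij}(s_i-s_j)^2=2\sum_i\pi_is_i\Big(s_i-\sum_j\pi_{ij}s_j\Big)=0 .
\]
The terms with $i=1$ give $s_j=s_1=\phi(a)$ for all $j$.

\emph{Step 3: local finiteness.} Let $w(\xi)=a\xi a^{-1}$. On $A\ot_BD_\phi$, left multiplication by $a$ is block triangular, with diagonal blocks of slope $\phi(a)$. The ultrametric inequality gives $\|a^k\|=O(e^{k\phi(a)})$ for $k\geq0$. So for $\xi\in A_C\subseteq\TT^r$, the coordinates of the vectors $w^k(\xi)$ have $\phi$-degree bounded from above.

Use this for finitely many generic $\phi$ whose convex hull has $0$ in its interior. The supports of all the $w^k(\xi)$ then lie in one finite subset of $\Lambda$. Hence $\sum_kw^k(\xi)c_k=0$ for some non-zero polynomial $h(t)=\sum_kc_kt^k$ over the centre of $\TT$.

The operator $w$ preserves the separated filtration $A_CC_{\geq j}$, and acts on its $j$-th layer $\bar A\ot_{C_0}C_j$ by $\kappa^j$. Choose $J$ such that $h(\kappa^j)\neq0$ for $j>J$, and put
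\[
\xi'=\prod_{j=0}^J(w-\kappa^j)\,\xi\in A_CC_{>J}.
\]
Then $\sum_kw^k(\xi')c_k=0$. If $\xi'\neq0$, its lowest component $\eta\in C_j^{\,r}$ satisfies $\eta\,h(\kappa^j)=0$ with $j>J$, which is impossible. So $\xi'=0$.

Thus $w$ is diagonalisable and its eigenspaces $A_k$ map isomorphically onto the layers. In particular $a$ acts invertibly on the left of $A_C$. The layers are $AI^k/AI^{k+1}=I^kA/I^{k+1}A$, which gives \eqref{twosides}.
\end{proof}

\begin{corollary}\label{cor.two}
Let $a'$ be opposite to $a$, and let $\xi\in A_0$. Then, for large $k$, the element $\Theta\xi\Theta^{-1}a'^ka^k$ of $\prod_jA_j$ has only finitely many non-zero components.
\end{corollary}
\begin{proof}
The product $\prod_jA_j$ is the $I$-adic completion of $A$. Apply Theorem~\ref{thm.grading} to both cells, with a common $l$. The centraliser of $a^l$ in the completion is $A_0$. Likewise, the centraliser of $a'^l$ lies in $A\ot_BB[a'^{-1}]$. It contains $\Theta\xi\Theta^{-1}$ by \eqref{theta}. So $\Theta\xi\Theta^{-1}a'^k\in A$ for large $k$.
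\end{proof}

The next lemma turns this finiteness into an integrality statement.

\begin{lemma}\label{lem.exp}
Let $\xi$ be a homogeneous element of a graded $\C[s,t]$-module, where $s$ and $t$ have the same positive degree and $t$ acts injectively. Suppose that $E_\rho(s)E_\rho(t)^{-1}g(t)\xi$ has finitely many non-zero components for some polynomial $g\neq0$. Then $\xi$ is killed by a product of distinct factors $s-\rho^kt$, $k\in\Z$.
\end{lemma}
\begin{proof}
The annihilator of $\xi$ is the homogenisation of an ideal $(h)\subseteq\C[\lambda]$, where $\lambda=s/t$. Almost all coefficients of $E_\rho(\lambda t)E_\rho(t)^{-1}g(t)$, as a series in $t$, lie in $(h)$. If $h(\lambda_0)=0$, then $E_\rho(\lambda_0t)/E_\rho(t)$ is rational, and comparison of poles gives $\lambda_0\in\rho^\Z$. In particular $h\neq0$. At a multiple root, $E'_\rho(\lambda_0t)/E_\rho(t)$ would be rational too, and hence so would $E'_\rho/E_\rho$. But this function has infinitely many poles.
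\end{proof}

\section{Classification of bundles}\label{sec.class}

\begin{theorem}\label{thm.bimod}
Let $B$ be $\cO(S^m_q)$ or $\cO(\rp^m_q)$ with $m\geq2$, or $\cO_q(G)$ with $G$ simple and simply connected. Then, as a $B$-bimodule, every principal $H$-comodule algebra over $B$ is a direct sum of $d$ standard bimodules.
\end{theorem}

We prove this for spheres and projective spaces, then for groups, and afterwards recover the comodule algebra structure.

\subsection{Spheres and projective spaces}\label{sub.sph}

\emph{Step 1: a grading of $A_0$.} Let $s$ and $t$ act on $A_C$ as left and right multiplication by $Y$. The element $a'^ka^k$ is a polynomial in $Y$. By \eqref{theta.sph}, Corollary~\ref{cor.two} and Lemma~\ref{lem.exp}, each $\xi\in A_0$ is killed by a product of distinct factors $s-q^{2k}t$. As $A_0$ is finitely generated and $Y$ is normal in $C$, it follows that $Y^kA_C\subseteq A_CY$ for some $k$. Since $a$ is invertible modulo $Y$, we get $Y^kA\subseteq AY$.

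This implies that $YA=AY$. For $m=2$ we have $YB=I^2$, so Proposition~\ref{prop.torus} applies. For $m=3$ the algebra $R/YR$ is $\C[x_1,x_2]/(x_1x_2)$. For $m\geq4$ it is a generalised Weyl algebra over a domain with non-zero defining element, hence a domain. So for $m\geq3$ the algebra $B/YB\subseteq(R/YR)[z_0^{\pm1}]$ has no nilpotent elements, and Lemma~\ref{lem.rad} applies.

Thus $\theta(\xi)=Y^{-1}\xi Y$ is an operator on $A_C$. It preserves $A_0$ and is diagonalisable there:
\[
A_0=\bigoplus_{k\in\Z}A_{0,k},\qquad\theta|_{A_{0,k}}=q^{2k}.
\]
Multiplication by $a$ on either side raises $k$ by $p$. Hence $V=\bigoplus_{0\leq k<p}A_{0,k}$ has dimension $d$, and $A_0=V\ot C_0$.

\emph{Step 2: a semisimple Hopf algebra coacting on $R$.} Define operators $u_{ij}$ on $A_0$ by
\begin{equation}\label{uij}
r_i\,\xi=q^{-k}\sum_ju_{ij}(\xi)\,r_j,\qquad\xi\in A_{0,k}.
\end{equation}
They are $C_0$-bilinear. They preserve each $A_{0,k}$, because $\theta(r_j)=q^{-2}r_j$ for all $j$. So $V$ is a module over the free bialgebra on the symbols $u_{ij}$, with $\Delta(u_{ij})=\sum_lu_{il}\ot u_{lj}$.

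All these structures are defined by the bimodule alone. They are therefore also defined on $A_0\ot_{C_0}A_0\simeq A_0^{\oplus d}$, where $u_{ij}$ acts as $\Delta(u_{ij})$. Take the components with $0\leq k<p$ and use $A_{0,k+p}\simeq A_{0,k}$. This gives an isomorphism of modules
\begin{equation}\label{VV}
V\ot V\simeq V^{\oplus d}.
\end{equation}
The trivial module is a summand of $V$, since $B$ is a summand of $A$. Hence the annihilator of $V$ is a bi-ideal, and the algebra $\cK\subseteq\End V$ generated by the $u_{ij}$ is a finite-dimensional bialgebra. The $r_i$ satisfy the same defining relations as the $x_i$. So \eqref{uij} shows that $x_i\mapsto\sum_ju_{ij}\ot x_j$ makes $R$ a $\cK$-comodule algebra.

By \eqref{twosides}, the transpose of the matrix $(u_{ij})$ is invertible. So are its tensor powers, whose entries span $\cK$. Therefore $\cK^{\rm cop}$, and with it $\cK$, is a Hopf algebra. To see that it is semisimple we use the counting argument of Nichols and Zoeller \cite{NZ}. Write $V$ as the sum of a projective module and a module $V'$ without projective summands, and let $d'=\dim V'$. Since $V$ is faithful and $\cK$ is Frobenius, $d'<d$. Comparing non-projective summands in \eqref{VV} gives $dd'\leq d'^2$, so $d'=0$. The trivial module is thus projective, and $\cK$ is semisimple.

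\emph{Step 3: $\cK$ is commutative.} By \cite[\S3]{GY}, the Nakayama automorphism of $R$ is diagonal on the generators. It fixes $z_n$ and $z_n^*$, and for $0<i<n$ its eigenvalues on the pair $z_i$, $z_i^*$ are $q^{\pm(m-1-2i)}$. By \cite[Theorem~0.1]{CWZ}, conjugation of $(u_{ij})$ by this diagonal matrix is implemented by the square of the antipode followed by conjugation by a grouplike element. That automorphism of $\cK$ has finite order. Hence $u_{ij}=0$ unless $i=j$ or $\{x_i,x_j\}=\{z_n,z_n^*\}$.

Applying the coaction to the defining relations of $R$ now shows that entries in different diagonal blocks commute. For odd $m$ there is one $2\times2$ block. Its entries generate a semisimple Hopf algebra that coacts inner faithfully and linearly on the commutative ring $\C[z_n,z_n^*]$. Such a Hopf algebra is commutative \cite[Proposition~0.7]{CWZ}.

\emph{Step 4: conclusion.} Conjugation by $a$ has finite order on $V$ and commutes with $\cK$. So $V$ has a basis of homogeneous joint eigenvectors. Let $\xi\in A_{0,k}$ be one of them, with $a\xi a^{-1}=\lambda^p\xi$ and $u_{ij}\xi=\lambda_{ij}\xi$. Define an automorphism of $\cS[z_0^{-1}]$ by
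\[
\sigma(z_0)=\lambda z_0,\qquad\sigma(x_i)=\lambda\sum_j\lambda_{ij}x_j .
\]
Checking on $a$ and the $r_i$, we find that
\[
c\,\xi=\xi\,\big(z_0^{-k}\sigma(c)z_0^{k}\big),\qquad c\in C.
\]
For $c=Y$ this gives $\sigma(Y)=Y$. Together with the block form of $(\lambda_{ij})$, this says that $\sigma$ is standard. The assignment $\xi\mapsto t_{\sigma^{-1}}z_0^k$ identifies $\xi C$ with $L\ot_BC$ for a standard bimodule $L$. As $A_C$ is the direct sum of the $\xi C$, Lemma~\ref{lem.basic}(2) completes the proof.\qed

\subsection{Simple groups}

\emph{Step 1: permutations of the simple roots.} By Lemma~\ref{lem.support}, each component of the support of $A_0$ is, modulo torsion, the graph of an affine bijection of the rational vector space $T/T_{\rm tors}$. Its linear part is determined by a permutation $t_i\mapsto t_{\gamma(i)}$. By \eqref{square}, these finitely many bijections are closed under composition, so they form a finite group. Such a group contains no non-trivial translation. Hence each bijection is determined by $\gamma$.

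Decompose the $F$-bimodule $M=A_0\ot_{C_0}F$ by supports as $\bigoplus_\gamma M^\gamma$. The supports of $e_iM^\gamma$ and $M^{\gamma'}e_j$ can have a common component only if $\gamma'=\gamma$ and $j=\gamma(i)$. The same holds with $f_i$ or $f_j$ in place of $e_i$ or $e_j$. Writing $i'=\gamma(i)$, we obtain operators on $M^\gamma$ such that
\[
e_i\xi=P_i(\xi)e_{i'}+Q_i(\xi)f_{i'},\qquad f_i\xi=Q'_i(\xi)e_{i'}+P'_i(\xi)f_{i'}.
\]
They are semilinear with respect to automorphisms of $F$, so their kernels and images are $F$-subspaces. By \eqref{twosides},
\begin{equation}\label{bij}
\begin{gathered}
\im P_i+\im Q'_i=M^\gamma=\im P'_i+\im Q_i,\\
\ker P_i\cap\ker Q_i=0=\ker P'_i\cap\ker Q'_i.
\end{gathered}
\end{equation}

\emph{Step 2: separating $e_i$ from $f_i$.} Compare coefficients in $e_if_j\xi=f_je_i\xi$. For all $i$, $j$,
\[
[P_i,P'_j]=[Q_i,Q'_j]=[P_i,Q'_i]=[P'_i,Q_i]=0.
\]
If $i'$ and $j'$ are adjacent in the Dynkin diagram, then $e_{i'}e_{j'}$ and $e_{j'}e_{i'}$ are linearly independent, and likewise for $f$. In that case also
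\[
P_iQ'_j=Q'_jP_i=0=Q_iP'_j=P'_jQ_i .
\]
So for such $i$, $j$ both $\rk P_i+\rk Q'_j$ and $\rk P_j+\rk Q'_i$ are at most $\dim M^\gamma$. By \eqref{bij}, both $\rk P_i+\rk Q'_i$ and $\rk P_j+\rk Q'_j$ are at least $\dim M^\gamma$. All four are therefore equal to $\dim M^\gamma$.

It follows that $M^\gamma=\im P_i\oplus\im Q'_i$. As $P_i$ and $Q_i'$ commute, $P_iQ'_i=0$, and
\[
\ker P_i=\im Q'_i=\im Q'_j,\qquad\ker Q'_i=\im P_i=\im P_j .
\]
The diagram is connected and has at least two vertices. Hence the decomposition $M^\gamma=\im P_i\oplus\ker P_i$ holds for every $i$ and does not depend on $i$. Similarly $M^\gamma=\im P'_i\oplus\ker P'_i$, with $\im P_i'=\ker Q_i$. Since $P_i$ and $P_i'$ commute, the second line of \eqref{bij} shows that these two decompositions coincide. All $Q_i$, $Q_i'$ vanish on the first summand, and all $P_i$, $P_i'$ vanish on the second.

Apply \eqref{twosides} to a non-zero summand. It shows that the weight spaces of $U$ satisfy $\dim U_\beta=\dim U_{\gamma\beta}$. These dimensions, for $\beta=k\alpha_i+\alpha_j$, determine the Cartan matrix. So $\gamma$ is a diagram automorphism. We have thus obtained a decomposition $M=\bigoplus_{g\in\Omega}M^g$ and invertible operators $x_g$ on $M^g$ with
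\[
x\,\xi=x_g(\xi)\,g(x),\qquad x\in\{a_i,e_i,f_i\}.
\]

These operators commute with one another. For the pairs $(e_i,f_j)$, and for pairs involving $a_i$, this is immediate from the relations. For $(e_i,e_j)$, let $l=1-\langle\alpha_j,\alpha_i^\vee\rangle$. The Serre relation is the only linear relation among the monomials $e_i^ke_je_i^{l-k}$, and all its coefficients are non-zero. Hence $(e_i)_g^k(e_j)_g(e_i)_g^{l-k}$ does not depend on $k$, which gives the claim. The pairs $(f_i,f_j)$ are treated in the same way.

\emph{Step 3: integrality.} Define $\theta_i$ on $M^g$ by $y_i\xi=\theta_i(\xi)y_{i'}$. It is a product of the operators above and their inverses. The module $A_0^g=A_0\cap M^g$ spans $M^g$ and is stable under all $x_g$ and $\theta_i$.

Grade $C$ by the positive root cone, giving $e_i$ and $f_i$ the degree $\alpha_i$, and grade $A_C=A_0\ot_{C_0}C$ accordingly. For $\xi\in A_0^g$, retain in Corollary~\ref{cor.two} only the components whose degree is a multiple of $\alpha_{i'}$. By \eqref{theta.gp}, Lemma~\ref{lem.exp} applies with $s$ the left multiplication by $y_i$ and $t$ the right multiplication by $y_{i'}$. Thus $\theta_i$ is diagonalisable on $A_0^g$, with eigenvalues in $q_i^{2\Z}$.

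Right multiplication by $a_{i'}$ multiplies the eigenvalue of $\theta_i$ by $q_i^{-2}$ and leaves the eigenvalues of the other $\theta_j$ unchanged. Therefore $A_0^g=V^g\ot C_0$, where $V^g$ is the finite-dimensional space of vectors fixed by all the $\theta_i$. The bimodule $A_0'=\bigoplus_gA_0^g$ satisfies $C_1A_0'=A_0'C_1$, and $A_0/A_0'$ is torsion. By Lemma~\ref{lem.support}, $A_0=A_0'$.

\emph{Step 4: conclusion.} By \eqref{square}, $V^g\ot V^h$ is a direct summand of $(V^{hg})^{\oplus d}$, and $x_{hg}$ acts on it as $x_g\ot g(x)_h$. In particular the $g$ with $V^g\neq0$ form a subgroup of $\Omega$. Let $k$ be the largest size of a Jordan block of any $x_g$ on $V^g$. Tensoring with $V^{g^{-1}}$ shows that this size occurs on $V^1$. Then $V^1\ot V^1$ has a block of size $2k-1$, so $k=1$.

Each $V^g$ therefore has a basis of joint eigenvectors. Such a vector satisfies $c\,\xi=\xi\,\sigma(c)$ for $c\in C$. Here $\sigma$ agrees with $g$ on the $y_i$, and agrees with $g$ up to scalars on the generators. So $\sigma$ is standard, and Lemma~\ref{lem.basic}(2) completes the proof of Theorem~\ref{thm.bimod}.\qed

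\subsection{The comodule algebras}
Standard bimodules are invertible, and their endomorphisms are scalars by Lemma~\ref{lem.basic}(1). So the Krull--Schmidt theorem applies to their direct sums. By \eqref{square}, the isomorphism classes that occur in $A$ form a finite group $\Gamma$ under the tensor product.

A non-zero map $f$ between two members of a finite group of standard bimodules is an isomorphism. Indeed, $f$ becomes invertible over $D$, so a suitable tensor power of $f$ is a non-zero endomorphism of $B$, hence invertible. Thus $\Gamma$ spans a pointed fusion category, and
\begin{equation}\label{decomp}
A=\bigoplus_{L\in\Gamma}L\ot W_L,\qquad W_L=\Hom_{B\text{-}B}(L,A).
\end{equation}
Each $W_L$ is an $H$-comodule.

\begin{theorem}\label{thm.simply}
Let $B$ be $\cO(S^m_q)$ with $m\geq2$, or $\cO_q(G)$ with $G$ simple and simply connected. Every principal $H$-comodule algebra $A$ over $B$ is isomorphic over $B$ to $B\rtimes W$, where $\Gamma$ is a finite group of standard automorphisms and $W$ is a $\Gamma$-graded $H$-Galois object. The group $\Gamma$ and the isomorphism class of $W$ are unique. In particular, $A$ is cleft, and $A$ is a domain only if $H=\C$.
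\end{theorem}
\begin{proof}
The units of $B$ are scalars, so $Bt_\sigma\simeq Bt_{\sigma'}$ only if $\sigma=\sigma'$. Hence $\Gamma$ is a group of standard automorphisms. Evaluation at $t_\sigma$ identifies $W_{Bt_\sigma}$ with
\[
W_\sigma=\{w\in A\mid wb=\sigma(b)w\text{ for all }b\in B\}.
\]
The sum $W=\bigoplus_{\sigma\in\Gamma}W_\sigma$ is a graded subalgebra and a subcomodule, and \eqref{decomp} says that $A=B\rtimes W$. The canonical map of $A$ is the tensor product of $\id_B$ with the canonical map of $W$, so $W$ is a Galois object. This construction recovers $\Gamma$ and $W$ from $B\rtimes W$, which proves uniqueness. If $A$ is a domain, then so is the $d$-dimensional complex algebra $W$, and $d=1$.
\end{proof}

\begin{theorem}\label{thm.proj}
Let $A$ be a principal $H$-comodule algebra over $\cO(\rp^m_q)$, $m\geq2$.
\begin{enumerate}
\item Every associated bimodule is a direct sum of bimodules $\cS^\pm t_\sigma$. Consequently, such algebras $A$ are classified by linear monoidal functors from finite-dimensional $H$-comodules to the pointed fusion categories spanned by finite groups of standard bimodules.
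\item If only the untwisted bimodules $\cS^\pm$ occur, then $A\simeq\cS\,\square_{\cO(\Z_2)}W$ for an $H$-Galois object $W$ with a $\Z_2$-grading by subcomodules.
\item If $A$ is a domain and $H\neq\C$, then $H=\cO(\Z_2)$ and
\[
A\simeq\cS^+\oplus\cS^-t_\sigma,\qquad t_\sigma^2=1,
\]
for a standard automorphism with $\sigma^2=\id$. Conversely, all these algebras are domains.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The bimodule associated to a simple comodule is a direct summand of $A$. Now use \eqref{decomp} and the correspondence recalled in Section~\ref{sec.pri}.

(2) The bimodules $\cS^+$ and $\cS^-$ are not isomorphic, since $\cS$ has no odd units. The products of $\cS$ and $A$ make $W=W_{\cS^+}\oplus W_{\cS^-}$ a graded comodule algebra, and \eqref{decomp} is the required isomorphism. Applying $\Hom_{B\text{-}B}(\cS^\pm,-)$ to the canonical map of $A$ gives the canonical map of $W$, which is therefore bijective.

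(3) As in the previous proof, the $W_L$ with $L=\cS^+t_\sigma$ form a finite-dimensional subalgebra of $A$. It must be $\C$. A tensor product of two odd standard bimodules is even, so $A\simeq B\oplus L^{\oplus k}$ with $L=\cS^-t_\sigma$ and $L\ot_BL\simeq B$. Counting copies of $B$ in \eqref{square} gives $1+k^2=1+k$. Hence $k=1$ and $H=\cO(\Z_2)$.

After rescaling, the product on $L$ is $xt_\sigma\cdot yt_\sigma=x\sigma(y)$, and its associativity means that $\sigma^2=\id$. Conversely, inverting $a$ in such an algebra gives the skew Laurent extension, with variable $z_0t_\sigma$, of the domain generated by the $r_j$.
\end{proof}

\subsection{$U(1)$-bundles}
The same argument determines all bundles with the first of the structure groups considered in \cite{BZ}.

\begin{proposition}
Let $B$ be $\cO(S^m_q)$ or $\cO(\rp^m_q)$, $m\geq2$. Every invertible $B$-bimodule is standard. A principal $\cO(U(1))$-comodule algebra over $B$ is either a skew Laurent ring $B[t_\sigma^{\pm1}]$ or, in the projective case, the subalgebra
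\[
\bigoplus_{k\ \rm even}\cS^+t_\sigma^k\ \oplus\bigoplus_{k\ \rm odd}\cS^-t_\sigma^k\ \subseteq\ \cS[t_\sigma^{\pm1}],
\]
with $\sigma$ standard. For $\sigma=\id$ the latter is the prolongation $\cO(S^m_q)\square_{\cO(\Z_2)}\cO(U(1))$.
\end{proposition}
\begin{proof}
Let $L$ be invertible. We follow the preceding proofs for $L$ and $L^{-1}$ together, and list the changes. The rule $J'L=LJ$ defines a multiplicative automorphism $J\mapsto J'$ of the lattice of ideals. So for semiprime $\mathfrak p$, the inclusion $\mathfrak p^kL\subseteq L\mathfrak p$ implies $\mathfrak pL\subseteq L\mathfrak p$. The same inclusion for $L^{-1}$ then gives equality. This replaces Lemma~\ref{lem.rad}.

As in Proposition~\ref{prop.torus}, $IL=LI$, and conjugation by $a$ is a scalar on the rank one bimodule $L/LI$. Tensoring with a standard bimodule, we make this scalar $1$. Steps 1 and 3 of Theorem~\ref{thm.grading} are unchanged, with $d=1$. In place of Step~2, let $\psi$ belong to the simple bimodule $N=L\ot_BD_\phi$. Step~1 for $L$ gives $\psi(a)\geq\phi(a)$. Since $L^{-1}\ot_BN\simeq D_\phi$, Step~1 for $L^{-1}$ gives the opposite inequality. So Theorem~\ref{thm.grading} and Corollary~\ref{cor.two} hold for $L$.

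Step~1 of Section~\ref{sub.sph} now gives a one-dimensional space $V$, so the $u_{ij}$ of \eqref{uij} are scalars. They define a graded automorphism of $R$. It commutes with the Nakayama automorphism, by uniqueness of the latter, and so it has the block form found in Step~3. Step~4 then shows that $L$ is standard.

Finally, a principal $\cO(U(1))$-comodule algebra is a strongly $\Z$-graded algebra. It is the direct sum of the tensor powers of its component of degree one, which is an invertible bimodule.
\end{proof}

\end{document}
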